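\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of stability for 3D MHD with mixed dissipation]
{A short proof of global stability for the 3D incompressible MHD system
with mixed partial dissipation and magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wu and Zhu proved that a constant horizontal magnetic field is stable in
$H^3(\R^3)$ for the incompressible magnetohydrodynamic (MHD) equations with
horizontal viscosity and vertical magnetic diffusion. We give a short,
self-contained proof of their theorem. One product estimate, derived from a
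planar inequality, bounds the commutators as a whole and leaves a single
integral uncontrolled. The chain rule along the flow shows that this integral
is a time derivative up to admissible errors. The result is an explicit
Lyapunov functional equivalent to the $H^3$ energy.
\end{abstract}

\maketitle

\section{Introduction}

An electrically conducting fluid carries magnetic field lines with it, and the
field acts back on the fluid through the Lorentz force. The
magnetohydrodynamic (MHD) equations describe this interaction. Mathematically,
it allows a background magnetic field to pass damping from one unknown to the
other. An equilibrium can therefore be stable even though dissipation is
missing in some directions.

\vskip .1in
We consider the system
\begin{equation}\label{mhd0}
\begin{cases}
\p_t u+u\cdot\na u-\Delta_h u+\na P=B\cdot\na B,\\
\p_t B+u\cdot\na B-\p_3^2B=B\cdot\na u,\\
\na\cdot u=\na\cdot B=0
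\end{cases}
\end{equation}
in $\R^3$ for the velocity $u$, the magnetic field $B$ and the total pressure
$P$. Here $\na_h=(\p_1,\p_2)$ and $\Delta_h=\p_1^2+\p_2^2$. Writing $B=e_1+b$
with $e_1=(1,0,0)$ gives
\begin{equation}\label{mhd}
\begin{cases}
\p_t u+u\cdot\na u-\Delta_h u+\na P=b\cdot\na b+\p_1b,\\
\p_t b+u\cdot\na b-\p_3^2b=b\cdot\na u+\p_1u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
As usual, $\na P=(I-\mathbb P)(b\cdot\na b-u\cdot\na u)$, where $\mathbb P$ is
the Leray projection. Our purpose is to give a simple proof of the following
theorem. We write $X\lesssim Y$ for $X\le CY$ with an absolute constant $C$,
and $X=O(Y)$ for $|X|\lesssim Y$.

\begin{theorem}[Wu and Zhu \cite{WZ}]\label{main}
There is $\epsilon\in(0,1]$ with the following property. If
$u_0,b_0\in H^3(\R^3)$ are divergence free and
$\|u_0\|_{H^3}+\|b_0\|_{H^3}\le\epsilon$, then \eqref{mhd} has a global
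classical solution. It is unique among solutions that are bounded in $H^3$ on
finite time intervals, and for every $t>0$,
\begin{equation}\label{bound}
\|(u,b)(t)\|_{H^3}^2+\int_0^t\Big(\|\na_hu\|_{H^3}^2+\|\p_3b\|_{H^3}^2
+\|\p_1b\|_{H^2}^2\Big)d\tau\lesssim\|(u_0,b_0)\|_{H^3}^2 .
\end{equation}
In particular, $\|u(t)\|_{H^3}+\|b(t)\|_{H^3}$ and the integral in
\eqref{bound} are $O(\epsilon)$.
\end{theorem}

The stability of a background field for ideal MHD goes back to Bardos, Sulem
and Sulem \cite{BSS}; see also \cite{CL,HXY}. For viscous fluids without
magnetic diffusion we refer to \cite{LXZ,AZ}, and to \cite{TZ} for an
elementary proof in two dimensions. Theorem \ref{main} was followed by results
for other patterns of partial dissipation in three dimensions
\cite{LWZ,LWZZ,LQZ}. The introduction of \cite{LQZ} also reports an $H^2$
version of Theorem \ref{main}, whose proof we have not seen. The argument
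closest to ours is the original one in \cite{WZ}.

\vskip .1in
To describe the proof we fix some notation. The norm and inner product of
$L^2(\R^3)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For integers $m\ge1$ we equip
$H^m$ with the inner product $(f,g)+\sum_{i=1}^3(\p_i^mf,\p_i^mg)$, whose norm
is equivalent to the usual one, and we put $H^\infty=\bigcap_mH^m$. Let
$z=(u,b)$ and
\[
E=\|z\|_{H^3},\qquad D_0^2=\|\na_hu\|_{H^3}^2+\|\p_3b\|_{H^3}^2,\qquad
D^2=D_0^2+\|\p_1b\|_{H^2}^2 .
\]
For small $E$, errors of size $ED^2$ can be absorbed by the dissipation. The
following lemma is the only anisotropic estimate that we need.

\begin{lemma}\label{prod}
Let $z=(u,b)\in H^\infty$. Let $g$ and $h$ be partial derivatives of components
of $z$, of orders $k$ and $l$, where $0\le k,l\le3$.
\begin{enumerate}
\item[(a)] If $k+l\le4$, then $\|gh\|\lesssim ED$.
\item[(b)] Unless both $g$ and $h$ are third derivatives of $b$,
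\[
\int|fgh|\,dx\lesssim\|f\|_{H^1}ED\qquad\text{for all }f\in H^1 .
\]
\end{enumerate}
\end{lemma}

In the $H^3$ energy estimate this lemma controls everything except
$\int\p_1u\cdot Q_1(w)\,dx$, where
\begin{equation}\label{Q}
w=\p_2^3b,\qquad Q_j(w)=w_j\,w+3|w|^2e_j,
\end{equation}
and $e_j$ is the $j$th coordinate vector. Since $\p_1u$ is the linear forcing
in the equation for $b$, this integral is nearly the time derivative of
$\int b\cdot Q_1(w)\,dx$. Call a solution \emph{smooth} if it is $C^1$ in time
with values in every $H^m$. We prove that smooth solutions with $E\le1$ satisfy
\begin{equation}\label{A}
\frac{d}{dt}\Big(\frac12E^2-\int b\cdot Q_1(w)\,dx\Big)+D_0^2\le C_0ED^2
\end{equation}
and
\begin{equation}\label{B}
-\frac{d}{dt}(u,\p_1b)_{H^2}+\frac12D^2\le C_1D_0^2+C_1ED^2
\end{equation}
with absolute constants $C_0,C_1\ge1$. Adding a small multiple of \eqref{B} to
\eqref{A} gives the Lyapunov functional.

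\vskip .1in
Three ideas are taken from \cite{WZ}: including $\|\p_1b\|_{H^2}$ in the
dissipation, recovering it from $(u,\p_1b)_{H^2}$, and expressing $\p_1u$
through the equation for $b$. The last device is also used, for other systems,
in \cite{LWZZ,LQZ}. Cross terms and cubic corrections of the energy are familiar
from \cite{SK} and \cite{HITW}, respectively. The inequalities behind Lemma
\ref{prod} are of a standard Ladyzhenskaya type; compare \cite{CW,WZ,LWZZ,LQZ}.

\vskip .1in
The simplification comes from estimating the nonlinearity before it is paired
with anything. In \cite{WZ}, several dozen integrals are bounded separately
with the help of four anisotropic inequalities. The substitution for $\p_1u$ is
made twice, and each time the differentiated equation for $b$ is expanded and
estimated again. A further round of nonlinear estimates is needed for $\p_1b$.
Here Lemma \ref{prod}(a) shows at once that every commutator is $O(ED)$ in
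$L^2$, and this has three consequences. Four of the six terms in the energy
identity need only the Cauchy--Schwarz inequality. The function $w$ solves a
transport-diffusion equation whose entire right-hand side is $O(D)$ in $L^2$,
so the cubic correction takes one application of the chain rule and no new
expansion. Finally, \eqref{B} reduces to a linear computation.

\vskip .1in
Section \ref{sec2} deduces Theorem \ref{main} from \eqref{A} and \eqref{B} and
proves Lemma \ref{prod}. Sections \ref{sec3} and \ref{sec4} establish \eqref{A}
and \eqref{B}.

\section{Proofs of Theorem \ref{main} and Lemma \ref{prod}}\label{sec2}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The a priori bound.} Fix $\delta\in(0,1/C_1]$ so small that
$\delta|(u,\p_1b)_{H^2}|\le E^2/8$ for all $z\in H^3$, and set
\[
\mathcal L=\frac12E^2-\int b\cdot Q_1(w)\,dx-\delta\,(u,\p_1b)_{H^2}.
\]
The integral is $O(\|b\|_{L^\infty}\|w\|^2)=O(E^3)$. Hence there is
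$\eta\in(0,1]$ such that $E\le\eta$ implies $E^2/4\le\mathcal L\le E^2$ and
$(C_0+1)E\le\delta/4$. As long as a smooth solution satisfies $E\le\eta$,
\eqref{A} and \eqref{B} give
\[
\frac{d\mathcal L}{dt}+\frac\delta4D^2\le0 .
\]
Therefore
\begin{equation}\label{apriori}
E(t)^2+\delta\int_0^tD^2\,d\tau\le4E(0)^2 .
\end{equation}
Take $\epsilon=\eta/4$. If $E(0)\le\epsilon$, then \eqref{apriori} improves
$E\le\eta$ to $E\le\eta/2$. By continuity, \eqref{apriori} holds for as long as
the smooth solution exists.

\vskip .1in
The remaining two steps are routine and are included for completeness.

\vskip .1in
\emph{Step 2. Existence and uniqueness.} First let $z_0=(u_0,b_0)\in H^\infty$
with $E(0)\le\eta$. Let $J_n$ be $\mathbb P$ composed with the Fourier cutoff to
$|\xi|\le n$. Applying $J_n$ to both equations in \eqref{mhd} and to the data
gives an ODE in the range of $J_n$. Recall the commutator estimate
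\cite[Lemma 3.4]{MB}
\[
\|\p^\alpha(fg)-f\p^\alpha g\|\le C_m\big(\|\na f\|_{L^\infty}\|g\|_{H^{m-1}}
+\|f\|_{H^m}\|g\|_{L^\infty}\big),\qquad|\alpha|\le m .
\]
The linear terms are dissipative or skew-symmetric, so the solution $z_n$ of the
ODE satisfies
\[
\frac{d}{dt}\|z_n\|_{H^m}^2\le C_m\|z_n\|_{H^3}\|z_n\|_{H^m}^2,\qquad m\ge3 .
\]
Thus $z_n$ and $\p_tz_n$ are bounded in every $H^m$, uniformly in $n$, on an
interval whose length depends only on $\eta$. By the Arzel\`a--Ascoli theorem, a
subsequence converges locally to a smooth solution. If $E(0)\le\epsilon$,
Step 1 lets us repeat the construction indefinitely, so this solution is global.

Next let $z,\tilde z\in L^\infty(0,T;H^3)$ be two solutions, and put
$(v,a)=z-\tilde z$. The time derivatives lie in $L^\infty(0,T;H^1)$, so the
$L^2$ energy estimate is justified. It gives
\begin{equation}\label{diff}
\begin{split}
\frac12\frac{d}{dt}\|z-\tilde z\|^2
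&\le(a\cdot\na\tilde b-v\cdot\na\tilde u,\,v)
+(a\cdot\na\tilde u-v\cdot\na\tilde b,\,a)\\
&\lesssim\|\tilde z\|_{H^3}\|z-\tilde z\|^2 ,
\end{split}
\end{equation}
which proves uniqueness. For $z_0$ as in the theorem, consider the global smooth
solutions with data $J_nz_0$. They obey \eqref{apriori}, so by \eqref{diff} and
interpolation they converge in $C([0,T];H^s)$ for all $T>0$ and $s<3$. The limit
solves \eqref{mhd}, and it satisfies \eqref{bound} by weak lower semicontinuity.

\vskip .1in
\emph{Step 3. The solution is classical.} Write \eqref{mhd} as $\p_tz=Az+G$ with
$Az=(\Delta_hu,\p_3^2b)$. In time, $z$ is Lipschitz in $H^1$ and bounded in
$H^3$, hence H\"older continuous in $H^{11/4}$. Since $H^{7/4}$ is an algebra,
$G$ is H\"older continuous in $H^{7/4}$. The operator $A$ is self-adjoint and
nonpositive on $H^{7/4}$, so it generates an analytic semigroup. For such a
semigroup and H\"older continuous forcing, the mild solution is $C^1$ for $t>0$
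and satisfies the equation \cite[Chapter 4, Corollary 3.3]{Pazy}. Thus
$\p_tz,\,Az\in C((0,\infty);H^{7/4})$. By Sobolev embedding, every term in
\eqref{mhd} is continuous on $\R^3\times(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prod}]
Let $\{i,j,p\}=\{1,2,3\}$. Denote by $[g]$ the $L^2$ norm of $g$ in the
variables $(x_i,x_j)$, regarded as a function of $x_p$. The one-dimensional
bound $\sup\phi^2\le\int_\R|\phi\phi'|$ gives $\sup_{x_p}[g]\le\|g\|_{H^1}$. It
also gives the planar inequality
\[
[gh]^2\le\int\sup_{x_i}g^2\,dx_j\int\sup_{x_j}h^2\,dx_i
\le[g]\,[\p_ig]\,[h]\,[\p_jh].
\]
Integrating in $x_p$, and using $\int|fgh|\,dx\le\int[f][gh]\,dx_p$ for the
second line, we get
\begin{align}
\|gh\|^2&\le\|g\|_{H^1}\|\p_ig\|_{H^1}\|h\|\,\|\p_jh\|,\label{two}\\
\int|fgh|\,dx&\le\|f\|_{H^1}\big(\|g\|\,\|\p_ig\|\,\|h\|\,\|\p_jh\|\big)^{1/2}.
\label{three}
\end{align}
Take $i=1$. Take $j=2$ if $h$ comes from $u$, and $j=3$ if $h$ comes from $b$.
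Then $\|\p_jh\|_{H^{3-l}}\lesssim D$. Also $\|\p_1g\|_{H^{2-k}}\lesssim D$ if
$k\le2$, and $\|\p_1g\|\lesssim D$ if $g$ is a third derivative of $u$.

In (a) we may assume $k\le l$. If $k\le1$, apply \eqref{two}. Otherwise $k=l=2$,
and we apply \eqref{two} with $(g,i)$ and $(h,j)$ exchanged. In (b) we may
assume that $g$ is not a third derivative of $b$, and we apply \eqref{three}.
\end{proof}

\section{Proof of (\ref{A})}\label{sec3}

Let $z$ be a smooth solution with $E\le1$. Since $u$ and $e_1+b$ are divergence
free, only commutators contribute to the $H^3$ energy identity:
\begin{equation}\label{energy}
\frac12\frac{d}{dt}E^2+D_0^2=\sum_{i=1}^3\Big((R_i,\p_i^3u)+(S_i,\p_i^3b)\Big),
\end{equation}
where
\begin{align*}
R_i&=\sum_{k=1}^3\binom3k\big(\p_i^kb\cdot\na\p_i^{3-k}b
-\p_i^ku\cdot\na\p_i^{3-k}u\big),\\
S_i&=\sum_{k=1}^3\binom3k\big(\p_i^kb\cdot\na\p_i^{3-k}u
-\p_i^ku\cdot\na\p_i^{3-k}b\big).
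\end{align*}
The two factors in each product have orders $k$ and $4-k$, so Lemma
\ref{prod}(a) gives
\begin{equation}\label{comm}
\|R_i\|+\|S_i\|\lesssim ED .
\end{equation}
The functions $\p_1^3u$, $\p_2^3u$, $\p_1^3b$ and $\p_3^3b$ are $O(D)$ in $L^2$.
Hence four of the six terms in \eqref{energy} are $O(ED^2)$, and only
$(R_3,\p_3^3u)$ and $(S_2,w)$ remain.

\vskip .1in
\emph{The term $(R_3,\p_3^3u)$.} With $u_h=(u_1,u_2)$, every product in $R_3$
contains one of the factors
\[
\p_3^kb,\qquad\na_h\p_3^{3-k}u,\qquad\p_3^ku_3=-\p_3^{k-1}\na_h\cdot u_h
\qquad(1\le k\le3).
\]
Each of these is $O(D)$ in $H^1$. Using it as $f$ in Lemma \ref{prod}(b), with
$h$ a component of $\p_3^3u$, we obtain $(R_3,\p_3^3u)=O(ED^2)$.

\vskip .1in
\emph{The term $(S_2,w)$.} The part of $S_2$ that contains third derivatives of
$b$ is
\[
S=w\cdot\na u-3\,\p_2u\cdot\na\p_2^2b .
\]
Every other product consists of a derivative of $\p_2u$ of order at most two,
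which is $O(D)$ in $H^1$, and a derivative of $b$ of order at most two. So
$(S_2-S,w)=O(ED^2)$ by Lemma \ref{prod}(b). Using
$\p_2u_2=-\p_1u_1-\p_3u_3$ and \eqref{Q}, we have the pointwise identity
\[
S\cdot w=\p_1u\cdot Q_1(w)+\p_3u\cdot Q_3(w)+\rho\cdot w,
\]
where
\[
\rho=w_2\,\p_2u-3(\p_2u_1)\,\p_1\p_2^2b-3(\p_2u_3)\,\p_3\p_2^2b .
\]
Since $w_2=-\p_2^2(\p_1b_1+\p_3b_3)$, we have
$\|\rho\|\lesssim\|\p_2u\|_{L^\infty}D\lesssim D^2$, and thus
$(\rho,w)=O(ED^2)$. An integration by parts in $x_3$ and Lemma \ref{prod}(a)
give
\[
\Big|\int\p_3u\cdot Q_3(w)\,dx\Big|\lesssim\big\||u||w|\big\|\,\|\p_3w\|
\lesssim ED^2 .
\]
We have shown that
\begin{equation}\label{left}
\frac12\frac{d}{dt}E^2+D_0^2=\int\p_1u\cdot Q_1(w)\,dx+O(ED^2).
\end{equation}

\vskip .1in
\emph{The cubic correction.} The equation for $b$ and its $\p_2^3$ derivative
read
\[
(\p_t+u\cdot\na)b=\p_1u+b\cdot\na u+\p_3^2b,\qquad
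(\p_t+u\cdot\na)w=F+\p_3^2w,
\]
with $F=(e_1+b)\cdot\na\p_2^3u+S_2$. By \eqref{comm} and $E\le1$, we have
$\|F\|\lesssim D$. Write $Q=Q_1$, and let $Q'$ be the differential of this
quadratic map. Apply $\p_t+u\cdot\na$ to $b\cdot Q(w)$ and integrate over
$\R^3$. After integrating the two diffusion terms by parts, we find
\begin{align*}
\frac{d}{dt}\int b\cdot Q(w)\,dx-\int\p_1u\cdot Q(w)\,dx
&=\int\Big((b\cdot\na u)\cdot Q(w)+b\cdot Q'(w)F\Big)dx\\
&\quad-2\int\Big(\p_3b\cdot Q'(w)\p_3w+b\cdot Q(\p_3w)\Big)dx .
\end{align*}
Up to a constant, the absolute value of the right-hand side is at most
\[
\big\||b||w|\big\|\Big(\big\||\na u||w|\big\|+\|F\|\Big)
+\big\||\p_3b||w|\big\|\,\|\p_3w\|+\|b\|_{L^\infty}\|\p_3w\|^2 .
\]
By Lemma \ref{prod}(a), this is $O(ED^2)$. Subtracting the identity from
\eqref{left} proves \eqref{A}. \qed

\begin{remark}
No sharper product estimate could replace the cubic correction, because the
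integral in \eqref{left} is not $O(ED^2)$ for general divergence-free fields. To
see this, let $\na^\perp=(\p_2,-\p_1,0)$, choose
$\phi,\psi\in C_c^\infty(\R^3)$ with $\int\phi^2\,\p_1\p_2\psi\,dx\ne0$, and put
\[
u=n^{-1}\na^\perp\big(\psi(x_1,x_2,x_3/n)\big),\qquad
b=n^{-4}\na^\perp\big(\phi(x_1,x_2,x_3/n)\cos nx_2\big).
\]
Then $E\le Cn^{1/2}$ and $D\le Cn^{-1/2}$, so $ED^2\to0$ as $n\to\infty$. On the
other hand, $w=\phi(x_1,x_2,x_3/n)\cos(nx_2)\,e_1$ up to a uniform error of
order $1/n$, so the integral tends to $2\int\phi^2\,\p_1\p_2\psi\,dx$. Both
quantities are cubic in $z$, so making $z$ small does not help. This remark is
not used in the proof.
\end{remark}

\section{Proof of (\ref{B})}\label{sec4}

By the Leibniz rule and Lemma \ref{prod}(a), the four quadratic terms
$u\cdot\na u$, $b\cdot\na b$, $u\cdot\na b$ and $b\cdot\na u$ in \eqref{mhd} are
$O(ED)$ in $H^2$. The functions $\p_1u$ and $\p_1b$ are $O(D)$ in $H^2$, and
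$\na P$ is orthogonal to $\p_1b$. Therefore
\begin{align*}
\frac{d}{dt}(u,\p_1b)_{H^2}
&=(\p_tu,\p_1b)_{H^2}-(\p_1u,\p_tb)_{H^2}\\
&=\|\p_1b\|_{H^2}^2+(\Delta_hu,\p_1b)_{H^2}
-(\p_1u,\p_1u+\p_3^2b)_{H^2}+O(ED^2).
\end{align*}
Since $\Delta_hu$, $\p_1u$ and $\p_3^2b$ are $O(D_0)$ in $H^2$, Young's
inequality bounds the right-hand side from below by
$\frac12\|\p_1b\|_{H^2}^2-CD_0^2-CED^2$. As $\|\p_1b\|_{H^2}^2=D^2-D_0^2$, this
is \eqref{B}. \qed

\end{document}
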